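\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
{\LARGE \bf Recovering a path from its local times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
A real-analytic function of an elliptic diffusion is observed only through its occupation measure. We show that one integer, the rank of the function, decides what can be recovered: the final value if and only if the rank is at least two, and the whole path if and only if it is at least four. For Brownian motion in $\R^d$ the rank is one only for functions of a linear Brownian motion or of a Bessel process, so the one-dimensional setting of the Burglar process of Warren and Yor is the only one in which the final value stays hidden.
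\end{abstract}

\section{Introduction}

Let $M$ be a connected, complete, real-analytic Riemannian manifold of dimension $d$; little is lost by thinking of $\R^d$. Suppose $X$ is a non-exploding diffusion on $M$, started from a fixed point $o$, with generator ${\cal A}=\frac12\Delta+b$, where $b$ is a smooth vector field. We observe $X$ through a smooth function $g:M\to\R$ and discard the times of the observations, keeping only the occupation measure
\begin{equation}
\nu(A)=\int_0^1 \one\bigl(g(X_s)\in A\bigr)\,ds, \qquad A\subset\R .
\end{equation}
A random variable is called \emph{determined} if it is almost surely equal to a Borel function of $\nu$.

When $g(X)$ is a linear Brownian motion, much is left undetermined. Warren and Yor \cite{wy} described what remains by means of their Burglar process, and Aldous \cite{aldous} treated the Brownian excursion. Warren \cite{w} then extracted from the path a flow of the type studied by Bass and Burdzy \cite{bb}, independent of the local times. The theory has since been extended to the inversion of the Ray-Knight identity and to loop soups on the line \cite{lst,ahs,dremaux}. In these works the observed process is itself a one-dimensional diffusion. In the opposite direction, Pemantle, Peres, Pitman and Yor \cite{pppy} considered the radial projection onto the sphere of a Brownian motion in $\R^d$, $d\geq3$. They proved that its occupation measure determines the range and the endpoint, and the whole path if $d\geq4$. There the observation has at least two dimensions. They expected a one-dimensional projection to behave like the Burglar instead, and named the lack of a Ray-Knight theorem as the obstacle to studying it.

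We decide, for every real-analytic $g$, whether the final value and the path are determined. Write $\Gamma(f,h)=\langle\nabla f,\nabla h\rangle$. The \emph{words} in $g$ are the functions
\[
g,\qquad \Gamma(g,g),\qquad \Gamma\bigl(g,\Gamma(g,g)\bigr),\qquad \Gamma\bigl(\Gamma(g,g),\Gamma(g,g)\bigr),\qquad\ldots
\]
obtained from $g$ by finitely many applications of $\Gamma$. Enumerate these formal expressions once and for all, and let $G:M\to\R^{\mathbb N}$ be the map whose coordinates are the words. The \emph{rank} of $g$ is
\begin{equation}
k=\max_{x\in M}\ \dim\operatorname{span}\{\nabla f(x): f\text{ a word}\}.
\end{equation}

\begin{theorem}
\label{main}
Let $g$ be real-analytic and not constant, with rank $k$.
\begin{enumerate}
\item[(i)] The final value $g(X_1)$ is determined if and only if $k\geq2$. In that case $G(X_1)$ is determined too.
\item[(ii)] The path $(g(X_t);0\leq t\leq1)$ is determined if and only if $k\geq4$. In that case $(G(X_t);0\leq t\leq1)$ is determined too.
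\end{enumerate}
When $M=\R^d$, we have $k=1$ if and only if $g$ is a function of one linear form or of the distance to an affine subspace.
\end{theorem}

Here are three examples. The words in a quadratic form $\langle x,Ax\rangle$ are multiples of $\langle x,A^nx\rangle$, $n\geq1$, so its rank is the number of distinct non-zero eigenvalues of $A$. Thus, for independent linear Brownian motions $W^j$, the occupation measure of $\sum_{j=1}^4 j\,(W^j)^2$ determines all four paths $|W^j|$, whereas that of $\sum_{j=1}^4 (W^j)^2$ does not even determine its own final value.

Next let $H$ be Brownian motion on the $n\times n$ Hermitian matrices. The words in $\Tr H^3$ are multiples of $\Tr H^m$, $m\geq3$, and $k=n$. So the occupation measure of $\Tr H^3$ determines the spectrum of $H_1$ exactly when $n\geq2$, and all the trajectories of Dyson's Brownian motion exactly when $n\geq4$.

Finally, the stochastic volatility model $dY=\sigma\,dW^1$, $d\sigma=\sigma\,dW^2$ is Brownian motion in the hyperbolic plane, and $Y$ has rank two. Its occupation measure determines $(Y_1,\sigma_1)$ but not the path.

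The first step towards Theorem \ref{main} identifies exactly the information held in $\nu$. It needs neither analyticity nor knowledge of the model.

\begin{theorem}
\label{words}
For any smooth $g$, the occupation measure of $G(X)$ on $[0,1]$ is determined. More precisely, let $(M',X',g')$ be a second system of the same kind, with $X$ and $X'$ coupled in any way. Then $G(X)$ and $G'(X')$ have the same occupation measure, almost surely on the event $\{\nu=\nu'\}$.
\end{theorem}

By \emph{twins} we mean two copies of $X$ which have the same $\nu$ and are conditionally independent given it. A functional with values in a Polish space is determined if it almost surely agrees on twins. So the second assertion of Theorem \ref{words} implies the first.

\section{From local times to the range}

Bouleau and Yor \cite{by} showed that the local times of a semimartingale have a quadratic variation in the space variable; in \cite{sensing} this is used to estimate a constant diffusion coefficient. The density of $\nu$ is a local time weighted by $1/\Gamma(g,g)$. We shall see that taking a spatial covariation multiplies weights, so that by repeating the operation we obtain every power of the weight. It is convenient to use Fourier transforms, as Malliavin and Mancino \cite{mm} do for covariations in time.

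Fix a smooth $h:M\to\R$. A \emph{weight} is a smooth, compactly supported real function on $M$ which vanishes wherever $\nabla h=0$. For a weight $\kappa$ put
\begin{equation}
\hat\mu_\kappa(\xi)=\int_0^1\bigl(\kappa\,\Gamma(h,h)\,e^{i\xi h}\bigr)(X_s)\,ds,\qquad \xi\in\R.
\end{equation}

\begin{proposition}
\label{product}
For any weights $\kappa,\tilde\kappa$ and any $\eta\in\R$,
\[
\frac1{4n}\sum_{j=n+1}^{2n} j(j+\eta)\,\hat\mu_\kappa(j+\eta)\,\overline{\hat\mu_{\tilde\kappa}(j)}\longrightarrow\hat\mu_{\kappa\tilde\kappa}(\eta)
\]
in probability as $n\to\infty$.
\end{proposition}

We postpone the proof and first deduce Theorem \ref{words}.

\begin{proof}[Proof of Theorem \ref{words}]
Call a list $F=(f_1,\ldots,f_m)$ of linear combinations of words \emph{good} if $F(X)$ and $F'(X')$ have the same occupation measure, almost surely on $\{\nu=\nu'\}$. The list $(g)$ is good. Let $F$ be good, let $h=\lambda\circ F$ for a linear form $\lambda$, and put $\sigma=\Gamma(h,h)$. We show that $(F,\sigma)$ is good. Taking $h=f_i\pm f_j$ and polarizing then allows us to adjoin $\Gamma(f_i,f_j)$. So every finite list of words is good, which is the assertion.

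Fix a compact set $B\subset M$ and a smooth, compactly supported $\psi$ equal to one on $B$. Choose $B'$ and $\psi'$ likewise on $M'$. It suffices to argue on the event $\Omega_0$ that $\nu=\nu'$ and the two paths stay in $B$ and $B'$. Let $\Sigma$ consist of the critical values of $h$ on the support of $\psi$ and those of $h'$ on the support of $\psi'$. This set is compact, and it is Lebesgue null by Sard's theorem.

Take a compact $J\subset\R\setminus\Sigma$, and a smooth $\chi$ with compact support in $\R\setminus\Sigma$ which equals one on $J$. Then $\kappa=\psi\chi(h)/\sigma$, defined to be zero where the numerator vanishes, is a weight. So is $\varphi(F)\kappa^r$, for $\varphi$ smooth on $\R^m$ and any integer $r\geq1$. On $\Omega_0$,
\[
\hat\mu_{\varphi(F)\kappa}(\xi)=\int_0^1\bigl(\varphi(F)\chi(h)e^{i\xi h}\bigr)(X_s)\,ds .
\]
This is a functional of the occupation measure of $F(X)$, so it takes the same value for the two systems. The case $\varphi=1$ gives $\hat\mu_\kappa$. Apply Proposition \ref{product} to the weights $\varphi(F)\kappa^r$ and $\kappa$. By induction on $r$, for each $\eta$ the two systems have the same $\hat\mu_{\varphi(F)\kappa^r}(\eta)$, almost surely on $\Omega_0$.

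Now take $\eta=0$ and $\varphi$ supported in $\lambda^{-1}(J)$. We find that the integrals
\[
\int_0^1\bigl(\varphi(F)\,\sigma^{1-r}\bigr)(X_s)\,ds,\qquad r\geq1,
\]
are the same for the two systems. The function $1/\sigma$ is bounded on $B\cap\{h\in J\}$, and similarly for $1/\sigma'$. Letting $\varphi$ and $J$ run through countable families, we conclude from the Weierstrass theorem that the two occupation measures of $(F,\sigma)$ agree on $\{h\notin\Sigma\}$.

Since $\Sigma$ is null, the occupation time formula \cite[Chapter VI]{ry} for the semimartingale $h(X)$ gives $\int_0^1\one(h(X_s)\in\Sigma)\,\sigma(X_s)\,ds=0$. So on $\{h\in\Sigma\}$ the occupation measure of $(F,\sigma)$ is the product of that of $F$ with a unit mass at zero. The same holds for the second system, and $(F,\sigma)$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Put $Y=h(X)$ and let $N$ be its local martingale part, so that $d\langle N\rangle_s=\Gamma(h,h)(X_s)\,ds$. Let $\rho$ be the occupation measure of $Y$ over those times in $[0,1]$ at which $\nabla h(X_s)\neq0$. By the occupation time formula $\rho$ is almost surely absolutely continuous. Define
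\[
K_t=\int_0^t\kappa(X_s)\,dN_s,\qquad I_t(\xi)=\int_0^te^{i\xi Y_s}\,dK_s,
\]
and define $\tilde K$ and $\tilde I$ from $\tilde\kappa$ in the same way. The brackets of $K$ and $\tilde K$ have bounded densities, so $I_t(\xi)$ and $\tilde I_t(\xi)$ are bounded in $L^4$, uniformly in $\xi$ and $t\leq1$.

Apply It\^o's formula to $\kappa e^{i\xi h}$ and divide by $i\xi$. This gives
\begin{equation}
\label{ito}
\frac{\xi}{2i}\,\hat\mu_\kappa(\xi)=I_1(\xi)+\int_0^1e^{i\xi Y_s}\bigl(\Gamma(\kappa,h)+\kappa{\cal A}h\bigr)(X_s)\,ds+O(1/\xi),
\end{equation}
the error being measured in $L^2$. The function $\Gamma(\kappa,h)+\kappa{\cal A}h$ is bounded and vanishes where $\nabla h=0$. So the integral in \eqref{ito} is the Fourier transform of an absolutely continuous measure, and it tends to zero boundedly as $\xi\to\infty$. It therefore suffices to find the limit of $\frac1n\sum_j I_1(j+\eta)\overline{\tilde I_1(j)}$, all sums being over $n<j\leq2n$. Integration by parts shows that this average equals
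\begin{equation}
\label{parts}
\hat\mu_{\kappa\tilde\kappa}(\eta)+\int_0^1R_s(Y_s)\,d\tilde K_s+\int_0^1e^{i\eta Y_s}\,\overline{\tilde R_s(Y_s)}\,dK_s,
\end{equation}
where
\[
R_s(y)=\frac1n\sum_je^{-ijy}I_s(j+\eta),\qquad \tilde R_s(y)=\frac1n\sum_je^{-ijy}\tilde I_s(j).
\]

We claim that
\begin{equation}
\label{small}
\E\int_0^1|R_s(Y_s)|^2\,\one\bigl(\nabla h(X_s)\neq0\bigr)\,ds\longrightarrow0 .
\end{equation}
By Minkowski's inequality $R_s(Y_s)$ is bounded in $L^4$, uniformly in $s$ and $n$. For fixed $y$ the process $R_\cdot(y)$ is a martingale, so Doob's inequality and Parseval's identity give
\[
\E\int_0^{2\pi}\sup_{s\leq1}|R_s(y)|^2\,dy\leq\frac{8\pi}{n^2}\sum_j\E|I_1(j+\eta)|^2\leq\frac Cn .
\]
Let $p$ be the density of $\rho$ reduced modulo $2\pi$, regarded as a periodic function. The times with $p(Y_s)\leq a$ contribute at most $Ca/n$ to \eqref{small}. By the Cauchy-Schwarz inequality the other times contribute at most $C(\E\,\rho\{p>a\})^{1/2}$. Letting $n\to\infty$ and then $a\to\infty$ proves \eqref{small}. The same argument applies to $\tilde R$. Hence both stochastic integrals in \eqref{parts} tend to zero in $L^2$.
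\end{proof}

We note two consequences. The first resembles the embedding theorem of Takens \cite{takens}, and uses the same transversality idea, but here the order of the observations is unknown.

\begin{corollary}
For a residual set of $g\in C^\infty(M)$, in the Whitney topology, the occupation measure of $X$ itself is determined.
\end{corollary}
\begin{proof}
Put $g_0=g$ and $g_{n+1}=\Gamma(g,g_n)$. Then $g_1=|\nabla g|^2$, and for $n\geq2$ the function $g_n$ is $2D^ng(\nabla g,\ldots,\nabla g)$ plus terms involving only derivatives of lower order. So $(g_0,\ldots,g_{2d})$ defines a submersion on the space of $2d$-jets with $\nabla g\neq0$. The pairs of such jets, based at distinct points, on which it takes equal values form a submanifold of codimension $2d+1>2d$. By the multijet transversality theorem \cite[Chapter II]{gg}, a residual set of $g$ avoid this submanifold and have isolated critical points. For these $g$ the map $G$ is injective off a countable set, in which $X$ spends no time.
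\end{proof}

For Brownian motion in $\R^d$ it then follows, as in \cite{pppy}, that for such $g$ the point $X_1$ is determined when $d\geq2$, and the whole of $X$ when $d\geq4$. The second consequence bears out a doubt expressed in \cite{w}.

\begin{corollary}
If $g$ is real-analytic and not constant, then $Y=g(X)$ is not a semimartingale on $[0,1]$ in the filtration of $X$ enlarged at time zero by $\nu$.
\end{corollary}
\begin{proof}
Let $l(a)$ be the semimartingale local time of $Y$ at level $a$ and time $1$. It is continuous in $a$ because $\nu$ has no atoms, and it is determined by Theorem \ref{words}. Suppose $Y$ were a semimartingale in the enlarged filtration. For a dyadic partition $(a_j)$ of $\R$, the signs $\epsilon_j$ of $l(a_{j+1})-l(a_j)$ are known at time zero, and Tanaka's formula gives
\[
\tfrac12\sum_j|l(a_{j+1})-l(a_j)|\leq|Y_1-Y_0|+\int_0^1\sum_j\epsilon_j\one(a_j<Y_s\leq a_{j+1})\,dY_s .
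\]
Integrals of predictable processes bounded by one are bounded in probability. So $l$ has bounded variation.

Take $h=g$, with $B$, $\psi$, $\Sigma$ and $\chi$ as in the proof of Theorem \ref{words}, and let $\kappa=\tilde\kappa=\psi\chi(g)$. While $X$ stays in $B$, $\hat\mu_\kappa$ is the Fourier transform of $\chi l$. The measure $d(\chi l)$ has no atoms, so by Wiener's theorem the averages in Proposition \ref{product}, with $\eta=0$, tend to zero. Thus $\int\chi^2l\,da=0$. As $\chi$ and $B$ vary this forces $l=0$, which is false.
\end{proof}

\section{From the range to the path}

From now on $g$ is real-analytic and not constant. Here we prove the positive assertions of Theorem \ref{main}, using two standard facts.
\begin{description}
\item[Reversal.] For $\delta<1$ the law of $(X_{1-s};0\leq s\leq\delta)$ is absolutely continuous with respect to that of Brownian motion on $M$ started from the volume measure. Indeed Girsanov's theorem removes $b$ up to the exit from any compact set, and the heat kernel is symmetric.
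\item[Polarity.] If $d\geq2$, a closed set of locally finite $(d-2)$-dimensional Hausdorff measure is almost surely not visited at positive times, by $X$ or by Brownian motion, whatever the starting point. This is classical in $\R^d$, since such a set has zero capacity. It carries over to $M$ because the Green functions are locally comparable \cite{lsw}.
\end{description}

Let $U$ be the open set on which the gradients of the words span a space of dimension $k$. Its complement lies in the zero set of a non-zero analytic Gram determinant. So $U$ is dense and of full measure, and $X_t\in U$ almost surely for each $t>0$. The entries of a Gram matrix of words are words, so $G(x)$ tells us whether $x\in U$, and which words have independent gradients at $x$. For $x\in U$ we call $L(x)=G^{-1}(G(x))$ the \emph{leaf} through $x$. It is contained in $U$.

\begin{lemma}
\label{chart}
Let $x\in U$, and let $f=(f_1,\ldots,f_k)$ be words with independent gradients at $x$. Then $f$ can be completed to analytic coordinates $(f,z)$ in which a neighbourhood $V$ of $x$ is a product of balls $V_1\times V_2$. On $V$ every word $h$ equals $\varphi_h\circ f$, with $\varphi_h$ analytic on $V_1$. The germ of $\varphi_h$ at $f(x)$ depends only on $G(x)$.
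\end{lemma}
\begin{proof}
The coordinates are given by the inverse function theorem. On $V$, $dh$ is a combination of the $df_i$, so $h$ does not depend on $z$. Let $a$ be the matrix $(\Gamma(f_i,f_j))$. On functions of $f$, the partial derivative $\partial_j$ coincides with $\sum_i(a^{-1})_{ji}\Gamma(f_i,\cdot)$. By the Leibniz rule, every derivative of $\varphi_h$ at $f(x)$ is therefore a universal polynomial in the words and $1/\det a$, evaluated at $x$.
\end{proof}

In particular each leaf is a closed submanifold of codimension $k$. We regard $a$ as a function on $V_1$, and give $V_1$ the metric $a^{-1}$. Then $f:V\to V_1$ is a Riemannian submersion. This already shows that one sample of $\nu$ can distinguish between models.

\begin{corollary}
Let $M$ and $M'$ be simply connected, and let $g$ and $g'$ be real-analytic, with ranks $\dim M$ and $\dim M'$. Then the laws of $\nu$ and $\nu'$ are mutually singular, unless some isometry of $M$ onto $M'$ carries $g$ to $g'$.
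\end{corollary}
\begin{proof}
If the laws are not singular, we can couple the systems so that $\nu=\nu'$ with positive probability. By Theorem \ref{words} there are then $x\in U$ and $x'\in U'$ with $G(x)=G'(x')$. The same words serve as coordinates near both points, and the universal formulae in the proof of Lemma \ref{chart} give the same germs of $a$ and of $\varphi_g$. So a local isometry carries $g$ to $g'$. A local isometry between complete, simply connected, analytic manifolds extends to a global one \cite[Chapter VI]{kn}, and this still carries $g$ to $g'$ by analyticity.
\end{proof}

We turn to the final value. As in \cite{pppy}, we recognize it by the cut points that accumulate there. Call a point of a compact set an \emph{end} if it has arbitrarily small relatively open neighbourhoods whose relative boundary has at most one point. An end of a compact set is an end of every compact subset containing it.

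\begin{lemma}
\label{planar}
Let $Z$ be a planar Brownian motion. Almost surely $Z_0$ is an end of $Z[0,T]$ for all $T>0$, and $Z_t$ is not an end of $Z[q,r]$ for any $q<t<r$.
\end{lemma}
\begin{proof}
We use two theorems, in the form recorded in \cite[Section 5]{pppy}. Fix $T$. By Burdzy \cite[Theorem 2.2]{burdzy}, there are almost surely times $t_n\downarrow0$ with $Z(0,t_n)\cap Z(t_n,T)=\emptyset$. By Burdzy and Lawler \cite[Theorem 1.4]{bl}, almost surely every point whose removal disconnects $Z[0,T]$ is visited only once during $[0,T]$.

The points $Z_0$ and $Z_T$ are almost surely visited only once. So the sets $Z[0,T]\setminus Z[t_n,T]$ are shrinking neighbourhoods of $Z_0$, with boundary contained in $\{Z_{t_n}\}$. Taking $T$ through the integers gives the first assertion.

Suppose that $Z_t$ is an end of $Z[q,r]$. Shrinking the interval, we may assume that $q$ and $r$ are rational and that $Z_q,Z_r\neq Z_t$. Choose a neighbourhood of $Z_t$ with one boundary point, whose closure contains neither $Z_q$ nor $Z_r$. That boundary point disconnects $Z[q,r]$, and it is visited both before and after $t$. This is impossible.
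\end{proof}

We transfer this to higher dimensions by projecting conformally onto the plane. Extend $\Gamma$ bilinearly to complex functions.

\begin{lemma}
\label{ends}
Let $w$ be a smooth complex function on an open set $O\subset M$, with $\Gamma(w,w)=0$ and $dw\neq0$. The following hold almost surely.
\begin{enumerate}
\item[(a)] If $X_1\in O$, then $w(X_1)$ is an end of $w(X[1-\delta,1])$ for all small $\delta$.
\item[(b)] If $0\leq q<t<r\leq1$ and $X[q,r]\subset O$, then $w(X_t)$ is not an end of $w(X[q,r])$.
\end{enumerate}
\end{lemma}
\begin{proof}
The gradients of the real and imaginary parts of $w$ are orthogonal, with the same non-zero length. So there is a smooth vector field $b_0$ on $O$ with $(\frac12\Delta+b_0)w=0$. Under $w$, the diffusion with drift $b_0$ becomes a conformal local martingale with strictly increasing bracket, that is, a time-changed planar Brownian motion. A change of drift preserves null sets up to the exit from any compact subset of $O$. Hence (b) follows from Lemma \ref{planar} and the Markov property at rational times. Assertion (a) follows from Lemma \ref{planar} by reversal.
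\end{proof}

\begin{proof}[Proof that $G(X_1)$ is determined when $k\geq2$]
Take a chart as in Lemma \ref{chart}. Near $f(x)$ there is a complex analytic function $u$ with $du\neq0$ and
\[
\sum_{i,j}a_{ij}\,\partial_iu\,\partial_ju=0 .
\]
To see this, choose affine coordinates $y$ centred at $f(x)$ in which $a(0)$ is the identity, and prescribe $u=y_1$ on $\{y_k=0\}$. At the origin the equation is a quadratic in $\partial_ku$ with the simple root $\sqrt{-1}$, so the Cauchy-Kovalevskaya theorem applies.

Shrink $V$ so that $u$ is defined and $du\neq0$ on $V_1$. Put $w=u\circ f$ on the whole of $f^{-1}(V_1)$, so that $w$ is a function of $G$. Let $O$ be the interior of the set where $\Gamma(w,w)=0$ and $dw\neq0$. By the last assertion of Lemma \ref{chart}, $O$ contains every leaf that meets $V$. Countably many such $V$ cover $U$, and Lemma \ref{ends} holds for all the corresponding pairs $(w,O)$ at once.

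Let $X$ and $X'$ be twins. The range of a continuous path is the support of its occupation measure, so Theorem \ref{words} gives $G(X[0,1])=G(X'[0,1])$. By reversal and the polarity of leaves, $G(X_s)\neq G(X_1)$ for $0<s<1$. The same is true for $s=0$, because $g(X_1)\neq g(o)$ almost surely. Hence $G(X[1-\delta,1])$ is a neighbourhood of $G(X_1)$ in the common range, for every $\delta>0$.

Choose $t\in(0,1]$ with $G(X'_t)=G(X_1)$, and choose one of our charts with $X_1\in V$. Then $X'_t\in O$. Take $\delta$ as in Lemma \ref{ends}(a). If $t<1$, then for $q<t<r$ close enough to $t$ we have $X'[q,r]\subset O$ and $G(X'[q,r])\subset G(X[1-\delta,1])$. Consequently
\[
w(X'[q,r])\subset w(X[1-\delta,1]).
\]
The point $w(X'_t)=w(X_1)$ is an end of the larger set, and so of the smaller. This contradicts Lemma \ref{ends}(b) for $X'$. Therefore $t=1$.
\end{proof}

For $k\geq4$ we would like to say that $G(X)$ has no double points. This can fail, since $G$ may collapse a hypersurface outside $U$; if $g$ is a square, every word vanishes where $g$ does. We therefore replace $G$ by a finer map built from distances between leaves. The link between closure under $\Gamma$ and equidistant leaves is familiar in geometry, see \cite{mr}, and we prove what we need. Call a vector at $x\in U$ \emph{horizontal} if it is orthogonal to $L(x)$, that is, if it is a combination of gradients of words.

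\begin{lemma}
\label{geo}
Let $x$ and $f$ be as in Lemma \ref{chart}, let $\tilde x\in L(x)$, and let $c\in\R^k$. Let $\gamma$ and $\tilde\gamma$ be the geodesics leaving $x$ and $\tilde x$ with velocity $\sum c_i\nabla f_i$. Then they have the same speed, $G\circ\gamma=G\circ\tilde\gamma$ on $\R$, and each is horizontal whenever it is in $U$.
\end{lemma}
\begin{proof}
Both squared speeds equal $\langle c,ac\rangle$. For a Riemannian submersion, a geodesic which starts horizontally stays horizontal and projects to a geodesic \cite{oneill}. By Lemma \ref{chart} the submersions at $x$ and $\tilde x$ have the same germs of $a$ and of each $\varphi_h$. The projected geodesics have the same initial data, so $h\circ\gamma=h\circ\tilde\gamma$ near time zero for each word $h$. By analyticity this holds at all times. Similarly, for any words $h_1,\ldots,h_k$, the product $\dot\gamma\wedge\nabla h_1\wedge\cdots\wedge\nabla h_k$ vanishes near time zero and hence always. This gives the last assertion.
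\end{proof}

\begin{lemma}
\label{leaves}
For any leaf $L_0$, the function $\dist(\cdot,L_0)$ is constant on each leaf. For each compact $B\subset M$ there is a constant $C$ such that, for every leaf $L$ and every $0<r\leq1$, the set $L\cap B$ is covered by at most $Cr^{k-d}$ balls of radius $r$.
\end{lemma}
\begin{proof}
Let $x$ and $\tilde x$ lie on a leaf $L$, and let $\gamma:[0,1]\to M$ be a shortest geodesic from $x$ to $L_0$. It meets $L_0$ orthogonally, so by Lemma \ref{geo}, applied from that end, it is horizontal at $x$. The corresponding geodesic $\tilde\gamma$ from $\tilde x$ has the same length and also ends on $L_0$. Thus $\dist(\tilde x,L_0)\leq\dist(x,L_0)$, and equality follows by symmetry.

Now fix $L_0$, and fix words $f_1,\ldots,f_k$ with independent gradients along it. Their Gram matrix $a$ is constant on $L_0$. Define a smooth map on $L_0\times\R^k$ by
\[
\Psi(y,c)=\exp_y\Bigl(\sum c_i\nabla f_i(y)\Bigr).
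\]
The geodesics $\gamma$ and $\tilde\gamma$ arrive at $L_0$ horizontally, and $f\circ\gamma=f\circ\tilde\gamma$. So their final velocities have the same coefficients in the basis $(\nabla f_i)$. It follows that $\tilde x=\Psi(\tilde\gamma(1),c)$, where $c$ does not depend on $\tilde x\in L$ and $\langle c,ac\rangle=\dist(x,L_0)^2$. If $x,\tilde x\in B$, then $c$ and $\tilde\gamma(1)$ lie in compact sets depending only on $B$. Hence $L\cap B$ is contained in the image of a fixed compact subset of the $(d-k)$-dimensional manifold $L_0$, under a map whose Lipschitz constant is bounded independently of $L$.
\end{proof}

\begin{proof}[Proof that the path $G(X)$ is determined when $k\geq4$]
Define a pseudo-metric on $M$ by
\[
D(x,y)=\sup_L\,|\dist(x,L)-\dist(y,L)|\leq\dist(x,y),
\]
the supremum being over all leaves. Let $\pi$ be the projection onto the associated metric space. By Lemma \ref{leaves}, $D$ vanishes between points of one leaf, and therefore
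\begin{equation}
\label{tube}
D(x,y)=\dist(x,L(y))\qquad\text{for }y\in U.
\end{equation}
If $D(x,y)=0$ and $y_n\in U$ tends to $y$, then $\dist(x,L(y_n))\to0$, and so $G(x)=G(y)$. Thus $G$ is a function of $\pi$, and on $U$ the two maps have the same fibres.

For a closed subset $A$ of the quotient, $G(U\cap\pi^{-1}A)$ is $\sigma$-compact, and its preimage under $G$ is $U\cap\pi^{-1}A$. The diffusion spends no time outside $U$. So by Theorem \ref{words}, if $X$ and $X'$ are twins, then $\pi(X)$ and $\pi(X')$ have the same occupation measure.

We next show that $\pi(X)$ is injective. Fix a rational $s\in(0,1)$, and consider the closed set $S=\pi^{-1}\pi(X[0,s])$. Divide $[0,s]$ into $n$ equal intervals. Let $x_j\in U$ be the position of $X$ at the right end of the $j$th interval, and let $r_j$ be the diameter of the path over that interval. Then $\max_jr_j\to0$. Moreover $\liminf_n\sum_jr_j^2<\infty$ almost surely, by Fatou's lemma, because the sums have bounded expectation once $X$ is stopped on leaving a compact set. By \eqref{tube}, each point of $S$ is within $r_j$ of $L(x_j)$ for some $j$. So for compact $B$, Lemma \ref{leaves} bounds the $(d-2)$-dimensional Hausdorff measure of $S\cap B$ by
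\[
C\liminf_{n\to\infty}\sum_jr_j^{k-d}\,r_j^{d-2}=C\liminf_{n\to\infty}\sum_jr_j^{k-2},
\]
which is finite since $k\geq4$. By polarity and the Markov property, $X$ does not visit $S$ after time $s$. Since $s$ was an arbitrary rational, $\pi(X)$ is injective.

Thus $\pi(X)$ and $\pi(X')$ are injective continuous paths with the same range and the same starting point. They differ by an increasing homeomorphism of $[0,1]$. This preserves Lebesgue measure, because the occupation measures agree, so it is the identity. Hence $G(X)=G(X')$.
\end{proof}

\section{Burglars}

It remains to prove the negative assertions of Theorem \ref{main} and to identify the functions of rank one. Take a chart $V=V_1\times V_2$ as in Lemma \ref{chart}, at a point of $U$ where $\nabla g\neq0$, with $f_1=g$. We may assume that it is relatively compact in a larger chart, and that $V_2$ is the unit ball. Let $Y=(Y^1,\ldots,Y^k)$ be Brownian motion for the metric $a^{-1}$ on $V_1$, killed at its exit time $\zeta$.

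\begin{lemma}
\label{local}
Suppose $g(X_1)$ is determined. Then for some starting point of $Y$, almost surely on $\{\zeta>1/2\}$, the value $Y^1_{1/2}$ is a Borel function of the occupation measure of $Y^1$ on $[0,1/2]$. If the path $g(X)$ is determined, the same holds for the path $(Y^1_t;0\leq t\leq1/2)$.
\end{lemma}
\begin{proof}
The event $X_{1/2}\in V$ has positive probability. Condition on the path up to time $1/2$, whose contribution to $\nu$ is then a known measure. By the Markov property there is an $x\in V$ such that the assumed recovery is possible for the diffusion started at $x$ and run for time $1/2$.

Now change the drift inside $V$. Give the coordinates $f$ the drift of $Y$, and give the coordinates $z$, if there are any, the drift $-z/(1-|z|^2)^2$. Applied to $v=1/(1-|z|^2)$, the new generator gives at most $Cv^3-2|z|^2v^4$, which is bounded above. So $z$ does not reach the boundary of $V_2$ while $f$ remains in $V_1$. The diffusion matrix of $f$ is $a(f)$, so $f$ evolves as $Y$. By Girsanov's theorem the law of the new diffusion, on the event that it stays in $V$ until time $1/2$, is absolutely continuous with respect to the old law. The recovery therefore remains valid on that event.
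\end{proof}

\begin{proof}[Proof that $g(X_1)$ is not determined when $k=1$]
Suppose that it is. In the arc-length coordinate $Y$ is a killed linear Brownian motion. By Lemma \ref{local}, the value at time $1/2$ of a linear Brownian motion $W$ from zero can then be guessed from its local times, exactly, with positive probability. Let $T$ be an independent exponential time of mean $2$, and let $l$ be the local times of $W$ at time $T$. Since $T=\int l(a)\,da$, scaling gives a Borel function $\Phi$ with ${\mathbb P}(\Phi(l)=W_T)>0$.

Let ${\mathbb Q}_y$ be the law of $l$ given $W_T=y>0$. By Ray's theorem \cite{ray,biy}, under ${\mathbb Q}_y$ the variable $l(0)$ is exponential with mean one. Given $l(0)$, the processes $(l(a);a\geq0)$ and $(l(-a);a\geq0)$ are independent diffusions, with generators
\[
2x\frac{d^2}{dx^2}+\bigl(2\cdot\one(a\leq y)-2x\bigr)\frac d{dx}\qquad\text{and}\qquad2x\frac{d^2}{dx^2}-2x\frac d{dx}.
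\]
For $q>y$, Girsanov's theorem shows that ${\mathbb Q}_y$ and ${\mathbb Q}_q$ are equivalent on the event that $l>0$ on $[0,q]$. Under ${\mathbb Q}_y$ this event almost surely occurs for some rational $q>y$. So ${\mathbb Q}_y(\Phi=y)>0$ implies ${\mathbb Q}_q(\Phi=y)>0$ for some rational $q$, and only countably many $y$ can have this property. The same applies to negative $y$. Since the law of $W_T$ has no atoms, ${\mathbb P}(\Phi(l)=W_T)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof that the path $g(X)$ is not determined when $k\leq3$]
We reverse a loop, an idea indicated in \cite{pppy} for Brownian motion in $\R^3$. Fix any starting point $Y_0$. The transition density $p_t$ of $Y$ with respect to Riemannian volume is symmetric, positive and continuous. For $t\leq1$ it satisfies Aronson's bound \cite{aronson},
\[
p_t(y,y')\leq Ct^{-k/2}\exp\bigl(-|y-y'|^2/Ct\bigr).
\]
Let $\Delta_0=[\frac1{10},\frac2{10}]\times[\frac3{10},\frac4{10}]$, and put
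\[
\alpha_\epsilon=\epsilon^{-k}\,\one(\zeta>1/2)\iint_{\Delta_0}\one(|Y_t-Y_s|\leq\epsilon)\,ds\,dt .
\]
For a linear Brownian motion and $(s,t),(s',t')\in\Delta_0$, the covariance matrix of the increments over $[s,t]$ and $[s',t']$ has determinant at least $(|s-s'|+|t-t'|)/10$. Aronson's bound therefore gives
\begin{equation}
\label{second}
\sup_\epsilon\E\,\alpha_\epsilon^2\leq C\int_{\Delta_0\times\Delta_0}\frac{ds\,dt\,ds'\,dt'}{(|s-s'|+|t-t'|)^{k/2}}<\infty,
\end{equation}
since $k\leq3$.

For $(s,t)\in\Delta_0$ and $y\in V_1$, form a measure ${\mathbb P}_{s,t,y}$ on paths of duration $1/2$ by concatenating three pieces. These are a bridge from $Y_0$ to $y$ of duration $s$, a bridge from $y$ to $y$ of duration $t-s$, and a path of $Y$ from $y$ which survives for the remaining time. The bridges carry the masses $p_s(Y_0,y)$ and $p_{t-s}(y,y)$. Let $\theta(y)>0$ be the limit of $\epsilon^{-k}\operatorname{vol}\{y':|y'-y|\leq\epsilon\}$, and define the finite, non-zero measure
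\[
\Lambda=\iint_{\Delta_0}\int_{V_1}{\mathbb P}_{s,t,y}\;\theta(y)\operatorname{vol}(dy)\,ds\,dt .
\]
If $H$ is a bounded function of finitely many positions of the path, then $\E[H\alpha_\epsilon]\to\int H\,d\Lambda$, by the continuity of $p$ and dominated convergence. Together with \eqref{second} and the Cauchy-Schwarz inequality, this shows that $\Lambda$ is absolutely continuous with respect to the law of $Y$ on $\{\zeta>1/2\}$.

Suppose that the path $g(X)$ is determined, and take $Y_0$ as in Lemma \ref{local}. Then for almost every $(s,t,y)$, the path $Y^1$ is ${\mathbb P}_{s,t,y}$-almost everywhere a function of its occupation measure. Running the loop on $[s,t]$ backwards leaves the occupation measure unchanged, and it preserves ${\mathbb P}_{s,t,y}$ because $p$ is symmetric. So it must leave $Y^1$ unchanged. This is impossible, since for small $r>0$ the pair $(Y^1_{s+r},Y^1_{t-r})$ has a density under ${\mathbb P}_{s,t,y}$.
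\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
Let $M=\R^d$, where we may assume $d\geq2$. If $g$ is a function of a linear form, or of the distance to an affine subspace, then so is every word, and $k=1$.

Conversely let $k=1$, and put $n=\nabla g/|\nabla g|$ where this is defined. Take a leaf $L$ on which $\nabla g\neq0$; it is a hypersurface with unit normal $n$. By Lemma \ref{geo}, $G(x+tn(x))$ does not depend on $x\in L$. In particular $\nabla g(x+tn(x))\neq0$ for all $x\in L$, provided that $t$ avoids the zeros of one non-zero analytic function. For such $t$, horizontality gives $n(x+tn(x))=\pm n(x)$. The sign is that of $\frac d{dt}g(x+tn(x))$, so it does not depend on $x$. Hence $x\mapsto x+tn(x)$ has the smooth left inverse $y\mapsto y\mp tn(y)$, and is an immersion of $L$. It follows that $1/t$ is nowhere a principal curvature of $L$.

The principal curvatures thus take only countably many values, and so they are constant on each component of $L$. By the theorem of Levi-Civita and Segre \cite[Chapter 3]{cr}, a closed connected hypersurface of $\R^d$ with constant principal curvatures is a hyperplane, a sphere or a spherical cylinder. Its normal lines cover $\R^d$, and $g(x+tn(x))$ depends only on $t$. So $g$ has the stated form.
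\end{proof}

In ranks two and three there is therefore a Burglar whose destination is known but whose route is not. We have not described its law, and we do not know whether it can be coded by a flow as in \cite{w}.

\end{document}
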